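# Two-sided cells, finite parabolic subgroups and free generators

Claude

*Autonomous unpublished manuscript*

## Introduction

**0.1.** In [L3], conjugacy classes of a reductive group are recovered as the two-sided cells of an asymptotic ring. The construction of that ring rests on the properties P1–P15 of [L1, 14.2]. For Coxeter groups with arbitrary positive weights these properties are conjectural.

They are known in the split and quasi-split cases [L1], [EW], [CH], for finite groups except type $B_n$ with non-asymptotic parameters (see [G2]), for affine groups of rank two [GP], and for groups with complete graph [X]. The boundedness which they presuppose was proved in [CH]. The sharp bound is proved in [HX], where independent work of Tang and of Gan, Tang and Xie is also recorded.

This paper does not prove P1–P15, and it settles no new case of them. It proves two reductions, each valid for arbitrary Coxeter diagrams and weights.

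The first (Theorem 2.7) assumes P1–P15 for the finite standard parabolic subgroups. We formulate a relative version of the sharp bound, in which the Kazhdan–Lusztig basis of the infinite group does not occur. We show that it implies ten of the fifteen properties, including P15. It also implies that every two-sided cell meets a finite parabolic subgroup, as proved in [L2, 4.8] for affine Weyl groups with equal parameters. The five remaining properties, which concern distinguished involutions, are not obtained.

The second (Theorem 3.6) has no hypothesis. Taken over all weighted Coxeter groups, P1 and P4 are equivalent to each other and to the following statement: *two simple reflections in the same two-sided cell have the same weight.* This statement alone therefore yields the asymptotic ring.

The descending induction and the argument in 1.2 come from Xie [X]. The formula in 2.3 is a general form of the factorization formulas of Xi, Blasiak and Xie (see [X]), and it depends on Geck's induction theorem [G1].

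**0.2. Notation.** A weighted Coxeter group is a Coxeter group $W$ with a finite set $S$ of simple reflections and a weight function $L:W\to\mathbf N$ which is positive on $S$. Let $\mathcal A=\mathbf Z[v,v^{-1}]$ and $K=\mathbf Q(v)\subset\mathbf Q((v^{-1}))$, with $\deg v=1$.

We follow [L1] for the Hecke algebra $\mathcal H$, its bases $T_w$ and $c_w=\sum_yp_{y,w}T_y$, the bar involution, and the relations $\le_{\mathcal L},\le_{\mathcal R},\le_{\mathcal{LR}}$. We write
$$c_xc_y=\sum_zh_{x,y,z}c_z,\qquad a(z)=\max_{x,y}\deg h_{x,y,z},\qquad\Delta(z)=-\deg p_{1,z}.$$
Let $\gamma_{x,y,z^{-1}}$ be the coefficient of $v^{a(z)}$ in $h_{x,y,z}$.

Let $\mathcal H_K=K\otimes\mathcal H$. The degree of an element of $\mathcal H_K$ is the largest degree of its coefficients; the bases $(T_w)$ and $(c_w)$ give the same value. The antiautomorphism $\flat$ sends $c_w$ to $c_{w^{-1}}$, so $a(z)=a(z^{-1})$. Let $\tau(T_w)=\delta_{w,1}$. Then

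(a) $\tau(c_xc_y)=\sum_zh_{x,y,z}\,p_{1,z}\in\delta_{xy,1}+v^{-1}\mathbf Z[v^{-1}]$.

A subset $I\subset S$ is spherical if $W_I$ is finite. We write $a_I$ for the $a$-function of $W_I$; clearly $a_I\le a$ on $W_I$. Let $N(W)$ be the largest weight of the longest element of a finite $W_I$. By [HX, Theorem 1.5], $\deg(T_xT_y)\le N(W)$ for all $x,y$. Hence $a\le N(W)$.

Let $\mathcal H_{\ge m}$ (resp. $\mathcal H_{>m}$) be the $K$-span of the $c_z$ with $a(z)\ge m$ (resp. $a(z)>m$).

**0.3.** The ten properties in question are as follows.

- **P1.** $a(z)\le\Delta(z)$.
- **P4.** If $z'\le_{\mathcal{LR}}z$, then $a(z')\ge a(z)$.
- **P7.** $\gamma_{x,y,z}=\gamma_{y,z,x}$.
- **P8.** If $\gamma_{x,y,z}\ne0$, then $x\sim_{\mathcal L}y^{-1}$, $y\sim_{\mathcal L}z^{-1}$, $z\sim_{\mathcal L}x^{-1}$.
- **P9, P10, P11.** If $z'\le z$ and $a(z')=a(z)$, then $z'\sim z$, for $\mathcal L$, $\mathcal R$, $\mathcal{LR}$ respectively.
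- **P12.** $a_I=a$ on $W_I$, for any $I\subset S$.
- **P14.** $z\sim_{\mathcal{LR}}z^{-1}$.
- **P15.** Let $h'_{x,y,z}$ be $h_{x,y,z}$ written in a second indeterminate $v'$. If $a(w)=a(y)$, then
$$\sum_uh'_{w,x',u}h_{x,u,y}=\sum_uh_{x,w,u}h'_{u,x',y}.$$

## 1. Truncation

**1.1.** We call an integer $m\ge-1$ *admissible* if $\mathcal H_{\ge k}$ is a two-sided ideal for all $k>m$, and $a(z)\le\Delta(z)$ whenever $a(z)>m$. Any $m\ge N(W)$ is admissible. If $m$ is admissible, so is $m+1$. The integer $-1$ is admissible exactly when P1 and P4 hold.

Let $m\ge0$ be admissible. The algebra $\bar{\mathcal H}=\mathcal H_K/\mathcal H_{>m}$ has basis $\{c_z;a(z)\le m\}$, and we use this basis to define degrees in $\bar{\mathcal H}$. Let $V$ be its $\mathbf Q$-span, with the inner product $\langle\,,\rangle$ for which it is orthonormal. Let $V_m\subset V$ be spanned by the $c_z$ with $a(z)=m$. Each element of $\bar{\mathcal H}$ is a Laurent series in $v^{-1}$ with coefficients in $V$. We have

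(a) $\deg(\xi\eta)\le m+\deg\xi+\deg\eta$.

For $\xi,\eta\in V$ let $\xi*\eta$ be the coefficient of $v^m$ in $\xi\eta$. This is an associative product, and $V*V\subset V_m$. We extend it $K$-bilinearly to $\bar{\mathcal H}$.

Define a $K$-linear map $\tau_m:\bar{\mathcal H}\to K$ by $\tau_m(c_z)=p_{1,z}$ for $a(z)\le m$.

**1.2.** We show:

(a) *If $\gamma_{x,y,z}\ne0$ and $a(z)\ge m$, then $a(x)=a(y)=a(z)$ and $\gamma_{x,y,z}=\gamma_{y,z,x}$.*

(b) *For $\xi,\eta\in V$ we have $\tau_m(\xi\eta)\in\langle\xi^\flat,\eta\rangle+v^{-1}\mathbf Q[v^{-1}]$. Hence $\deg\tau_m(\xi\eta)\le\deg\xi+\deg\eta$ for all $\xi,\eta\in\bar{\mathcal H}$.*

By descending induction on $m$ we may assume (a) for $a(z)>m$. Suppose that $a(x),a(y)\le m<a(z)$. Then $\deg h_{x,y,z}<a(z)\le\Delta(z)$, so $z$ contributes a term of negative degree to 0.2(a). This proves (b).

Now let $a(z)=m$ and $\gamma_{x,y,z}\ne0$. Since $\mathcal H_{>m}$ is an ideal, $a(x),a(y)\le m$. We compute the coefficient of $v^m$ in
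$$\tau_m((c_xc_y)c_z)=\tau_m(c_x(c_yc_z))$$
using (b). It follows that $\gamma_{x,y,z}$ is the coefficient of $v^m$ in $h_{y,z,x^{-1}}$. Thus $a(x)=m$ and $\gamma_{x,y,z}=\gamma_{y,z,x}$. Repeating the argument gives $a(y)=m$. This proves (a).

In particular:

(c) *For $a(w)\le m$, we have $c_w*V\ne0$ if and only if $a(w)=m$.*

**1.3.** Let $m\ge-1$ be admissible. We show:

(a) *If $a(z)>m$, then $\gamma_{z^{-1},z,u}\ne0$ for some $u$. If moreover $z\in W_I$, then $a_I(z)=a(z)$.*

We have $c_{z^{-1}}c_z\in\mathcal H_{>m}$. Hence all terms of the sum 0.2(a) for $(z^{-1},z)$ have degree $\le0$, and one has degree $0$. This gives $u$. If $z\in W_I$, then $u\in W_I$. By 1.2(a), $h_{z,u,z}$ has degree $a(z)$, so $a_I(z)\ge a(z)$. This proves (a).

We deduce:

(b) *P1 and P4 imply P7, P8, P12 and P14. They also imply that $t_xt_y=\sum_z\gamma_{x,y,z^{-1}}t_z$ defines an associative ring $J$.*

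P7 is 1.2(a), and P12 is (a). If $\gamma_{x,y,z}\ne0$, then $z^{-1}\le_{\mathcal L}y$. Since also $\gamma_{z,x,y}\ne0$, we have $y^{-1}\le_{\mathcal R}z$. Thus $y\sim_{\mathcal L}z^{-1}$, and P8 follows by cyclic permutation. With $u$ as in (a), P8 gives $z\sim_{\mathcal L}u^{-1}\sim_{\mathcal R}z^{-1}$, which is P14. Finally, $\mathbf Q\otimes J$ is the direct sum of the rings $(V_m,*)$.

## 2. Finite parabolic subgroups

**2.1.** In this section we assume that P1–P15 hold for $W_I$ whenever $I$ is spherical. For $m\ge0$, let $\mathcal I_m$ be the two-sided ideal of $\mathcal H_K$ generated by all $c_u$ with $u\in W_I$, $I$ spherical and $a_I(u)\ge m$. Its definition involves only the cells of the finite groups $W_I$. Consider the following condition.

$(\mathrm L_m)$ *For each $w\in W$ there exists $h\in T_w+\mathcal I_m$ such that, for all $y\in W$, the element $hT_y$ is congruent modulo $\mathcal I_{m+1}$ to an element of degree $<m$.*

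For $m>N(W)$ we have $\mathcal I_m=0$, and $(\mathrm L_m)$ is the theorem of [HX]. Condition $(\mathrm L_0)$ is trivial.

As an example, let $W$ be infinite dihedral with $L(s)<L(t)$. If $0<m\le L(s)$, then $T_w$ is congruent modulo $\mathcal I_m$ to a scalar of degree $\le0$. If $L(s)<m\le L(t)$, it is congruent to some $\alpha+\beta T_s$ with $\deg\alpha,\deg\beta\le0$. So $(\mathrm L_m)$ holds for all $m$.

Until the end of 2.6 we fix an admissible $m\ge0$.

**2.2.** Let $I$ be spherical. If $u\in W_I$ and $a_I(u)=m$, then $a(u)=m$ by 1.3(a). The corresponding $c_u$ span a subalgebra $M_I$ of $\bar{\mathcal H}$. We consider only those $I$ for which $M_I\ne0$.

The ring $(M_I\cap V,*)$ is the summand of $a$-value $m$ of the rational asymptotic ring of $W_I$. By [L1, §18] it has a unit element $f=f_I$. Taking the coefficient of $v'^m$ in P15 for $W_I$, we obtain $(\xi\eta)*\zeta=\xi(\eta*\zeta)$ on $M_I$. In particular

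(a) $\xi\eta=(\xi f)*\eta$ for $\xi,\eta\in M_I$.

The map $\xi\mapsto\xi f$ on $M_I$ raises degrees by exactly $m$ and preserves leading coefficients. It is therefore bijective. Define $e,g\in M_I$ by $ef=f$ and $gf=e$. By (a), $e\eta=\eta$ for all $\eta\in M_I$. Also $\xi ef=\xi f$, so $\xi e=\xi$.

Thus $e$ is the unit element of $M_I$ and $g=f^{-1}$. Both are bar invariant, because $f$ is. We have

(b) $e=v^{-m}(f+\text{lower terms})$ and $g=v^{-2m}(f+\text{lower terms})$;

(c) $\xi g\eta=\xi*\eta$ for $\xi,\eta\in M_I$.

**2.3.** We use the following theorem of Geck [G1], which holds for any weights. Let $U\subset W_I$ be such that the $c_u$ $(u\in U)$ span a left ideal of $\mathcal H_I$. Let $x$ run over the minimal representatives of $W/W_I$. Then the $c_{xu}$ and the $T_xc_u$ span the same left ideal of $\mathcal H$ over $\mathcal A$.

Take $U=\{u;a_I(u)\ge m\}$. We see that $X_I=\bar{\mathcal H}M_I$ is spanned by some of the basis elements $c_z$. Each of these is an $\mathcal A$-combination of elements $T_xc_u$ with $c_u\in M_I$. The corresponding statements hold for $Y_I=M_I\bar{\mathcal H}=X_I^\flat$. We show:

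(a) *For $\xi\in X_I$ and $\eta\in Y_I$ we have $\xi*f=\xi$, $f*\eta=\eta$ and $\xi g\eta=\xi*\eta$.*

We may assume that $\xi,\eta$ are basis elements. The first two equalities follow from $\xi e=\xi$, $e\eta=\eta$ and 2.2(b).

By 2.2(c), $\xi g\eta$ is an $\mathcal A$-combination of elements $T_x(c_u*c_{u'})T_y$. Its coefficients in the basis $(c_z)$ therefore lie in $\mathcal A$. It is bar invariant, and it has degree $\le0$ by 1.1(a) and 2.2(b). Hence it equals its coefficient of $v^0$, which is $\xi*f*\eta=\xi*\eta$. This proves (a).

**2.4.** Let $V'\subset V_m$ be the $\mathbf Q$-span of all products $\xi*\eta$ with $\xi\in X_I\cap V$, $\eta\in Y_I\cap V$ and $I$ spherical. The image of $\mathcal I_m$ in $\bar{\mathcal H}$ is $\sum_IX_IY_I=\sum_IX_Ig_IY_I$. So 2.3(a) gives:

(a) *The image of $\mathcal I_m$ in $\bar{\mathcal H}$ is $KV'$.*

It follows that $V'$ is stable under $\flat$ and is a two-sided ideal of $(V,*)$.

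For $\xi,\eta$ as above, $\deg(g\eta)\le-m$. Applying 1.2(b) to $\xi*\eta=\xi(g\eta)$, we obtain:

(b) *$\deg\tau_m(\zeta)\le-m$ for all $\zeta\in V'$.*

For $\zeta\in V'$ let $n(\zeta)$ be the coefficient of $v^{-m}$ in $\tau_m(\zeta)$. It is an integer whenever $\zeta$ has integer coordinates. We show:

(c) *If $\zeta,\eta\in V$ and one of them lies in $V'$, then $n(\zeta*\eta)=\langle\zeta^\flat,\eta\rangle$.*

By (a), $\zeta\eta=\sum_{j\le m}v^j\theta_j$ with all $\theta_j\in V'$ and $\theta_m=\zeta*\eta$. By (b), the constant term of $\tau_m(\zeta\eta)$ is $n(\theta_m)$. Now (c) follows from 1.2(b).

**2.5.** We show:

(a) *If $(\mathrm L_m)$ holds, then $V'=V_m$.*

Let $a(w)=m$. Since $\mathcal I_{m+1}\subset\mathcal H_{>m}$ and $\deg p_{y,w}\le0$, condition $(\mathrm L_m)$ gives a decomposition $c_w=\iota+h$ in $\bar{\mathcal H}$ with
$$\iota\in KV',\qquad\deg(h\eta)<m\quad\text{for all }\eta\in V.$$
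Suppose that $\iota\ne0$, and let $\zeta_0\in V'$ be its leading coefficient. By 2.4(c), $\zeta_0*\zeta_0^\flat\ne0$. Hence
$$m+\deg\iota=\deg(\iota\zeta_0^\flat)=\deg((c_w-h)\zeta_0^\flat)\le m.$$
So $\deg\iota\le0$ in any case. Let $\zeta\in V'$ be the coefficient of $v^0$ in $\iota$. Then
$$c_w*\eta=\zeta*\eta\qquad(\eta\in V).$$
By 1.2(c), $\zeta\ne0$. By 2.4(c), $c_w-\zeta$ is orthogonal to $V'$. Therefore
$$1=\langle\zeta,\zeta\rangle+\langle c_w-\zeta,c_w-\zeta\rangle.$$
On the other hand, $c_w*c_{w^{-1}}=\zeta*c_{w^{-1}}$ lies in $V'$ and has integer coordinates. Thus
$$\langle\zeta,\zeta\rangle=\langle\zeta,c_w\rangle=n(c_w*c_{w^{-1}})$$
is a positive integer. This forces $c_w=\zeta$, and proves (a).

**2.6.** We show:

(a) *For $h\in\bar{\mathcal H}$ and $\zeta,\eta\in KV'$ we have $h(\zeta*\eta)=(h\zeta)*\eta$ and $(\zeta*\eta)h=\zeta*(\eta h)$.*

The second equality follows from the first by applying $\flat$.

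Assume first that $\zeta\in X_I$. Since $Y_I$ is a right ideal spanned by basis elements, $f*\eta\in Y_I$. By 2.3(a),
$$h(\zeta*\eta)=h\,\zeta g\,(f*\eta)=(h\zeta)*(f*\eta)=(h\zeta)*\eta.$$
In general $\zeta$ is a combination of elements $\xi*\eta_1$ with $\xi\in X_I$ and $\eta_1\in Y_I$. Using the first case twice, we get
$$h(\xi*\eta_1*\eta)=(h\xi)*\eta_1*\eta=(h(\xi*\eta_1))*\eta.$$
This proves (a).

**Theorem 2.7.** *Let $W$ be a weighted Coxeter group whose finite standard parabolic subgroups satisfy P1–P15. The following are equivalent:*

(i) *$(\mathrm L_m)$ holds for all $m\ge0$;*

(ii) *P1 and P4 hold, and $\mathcal H_{\ge m}=\mathcal I_m$ for all $m\ge0$.*

*When these conditions hold, $W$ satisfies all ten properties in 0.3. Moreover, every two-sided cell then meets a finite standard parabolic subgroup, so there are only finitely many two-sided cells.*

Assume (i). We prove by descending induction that $m$ is admissible and $\mathcal H_{>m}=\mathcal I_{m+1}$. This is clear for $m=N(W)$. Suppose it holds for some $m\ge0$. By 2.4(a) and 2.5(a), $\mathcal H_{\ge m}=\mathcal I_m$, which is an ideal. By 2.4(b), $\Delta(z)\ge m$ whenever $a(z)=m$. So the statement holds for $m-1$. This proves (ii).

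Conversely, assume (ii). Write $T_w=\sum_zq_zc_z$, where $\deg q_z\le0$, and put $h=\sum_{a(z)<m}q_zc_z$. Then $h\in T_w+\mathcal I_m$. By 1.2(c), the image of $hT_y$ in $\bar{\mathcal H}$ has degree $<m$. This proves (i).

Now assume both conditions, so that $V'=V_m$ for all $m$. Properties P7, P8, P12 and P14 hold by 1.3(b).

For P15, let $a(w)=a(y)=m$. On $\mathbf Q[v^{\pm1},v'^{\pm1}]\otimes V_m$, let $c_x$ act on the left through the $h_{x,\cdot,\cdot}$. Let $c_{x'}$ act on the right through the $h'_{\cdot,x',\cdot}$, and denote this action by a dot. By 2.6(a), for $\zeta,\eta\in V_m$,
$$(c_x(\zeta*\eta))\cdot c_{x'}=(c_x\zeta)*(\eta\cdot c_{x'})=c_x((\zeta*\eta)\cdot c_{x'}).$$
The products $\zeta*\eta$ span $V_m$, so the two actions commute. In view of P4, this is P15.

For P9 it is enough, by P4, to treat the case where $a(z)=a(z')=m$ and $h_{x,z,z'}\ne0$. Extend $n$ $K$-linearly. By 2.4(c) and 2.6(a),
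$$h_{x,z,z'}=n((c_xc_z)*c_{z'^{-1}})=n(c_x(c_z*c_{z'^{-1}})).$$
Hence $c_z*c_{z'^{-1}}\ne0$, and P8 gives $z\sim_{\mathcal L}z'$. Applying $\flat$ gives P10. Then P11 follows from P4, P9 and P10.

Finally, let $a(z)=m$. Since $V'=V_m$, the element $c_z$ occurs in some $c_x*c_y$ with $c_x\in X_I$. By P8, $z\sim_{\mathcal R}x$. Since $c_x*f_I=c_x$, P8 also shows that $x$ is left equivalent to an element of $W_I$. The theorem is proved.

## 3. Free generators

**3.1.** Let $W$ be any weighted Coxeter group, and let $R\ge1$ be an integer. Let $W^+$ be the free product of $W$ with a group $\{1,r\}$, where $L(r)=R$. Let $a^+$ be its $a$-function. The basis elements $c_w$ $(w\in W)$ are the same for $W$ and $W^+$, and the preorders of $W$ are contained in those of $W^+$.

For $\phi\in\mathcal A$, let $[\phi]$ be the bar invariant element of $\mathcal A$ such that $\deg(\phi-[\phi])<0$. It is nonzero exactly when $\deg\phi\ge0$. For $h\in\mathcal H$, define $[h]$ coefficientwise in the basis $(c_z)$. For $x,y,z\in W$ with $z\ne1$ we have

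(a) $c_{xry}=c_xc_rc_y-[v^{-R}c_xc_y]$;

(b) $c_{rzr}=c_rc_zc_r-[(v^R+v^{-R})p_{1,z}]\,c_r$.

Indeed, both right-hand sides are bar invariant. Since $c_r=T_r+v^{-R}$,
$$c_xc_rc_y=\sum_{x',y'}p_{x',x}p_{y',y}T_{x'ry'}+v^{-R}c_xc_y.$$
So the right-hand side of (a) is $T_{xry}$ plus terms of negative degree.

In $c_rc_zc_r=\sum_yp_{y,z}c_rT_yc_r$, the terms with $y\ne1$ give $T_{rzr}$ plus terms of negative degree. The term $y=1$ is $(v^R+v^{-R})p_{1,z}c_r$. This gives (b).

Two consequences follow at once.

(c) *Let $z\in W$. If $a(z)\ge R$, then $z\le_{\mathcal{LR}}r$. If $z\ne1$ and $\Delta(z)\le R$, then $r\le_{\mathcal{LR}}z$.*

(d) *$a^+(xrz)\ge a(z)$ for $x,z\in W$.*

For (d), note that by (a) the coefficient of $c_{xrz}$ in $c_{xry}c_{y'}$ is $h_{y,y',z}$.

**3.2.** We show:

(a) *If P1 fails for $W$, then in some free product $W*\mathbf Z/2*\mathbf Z/2$ two simple reflections of different weights lie in the same two-sided cell.*

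Let $\Delta(z)<a(z)$; then $z\ne1$. Adjoin $r$ of weight $\Delta(z)$ and $r'$ of weight $\Delta(z)+1$. By 3.1(c),
$$r\le_{\mathcal{LR}}z\le_{\mathcal{LR}}r'.$$
The formula for $c_{r'}^2$ gives $a(r')\ge L(r')\ge L(r)$. So 3.1(c), applied to $W*\{1,r'\}$, gives $r'\le_{\mathcal{LR}}r$. This proves (a).

**3.3.** In 3.3 and 3.4 we assume that P1 holds for all weighted Coxeter groups.

An element $h$ of the Hecke algebra over $\mathbf Q[v^{\pm1}]$ can be written as $\sum_jv^jh_j$, with each $h_j$ in the $\mathbf Q$-span of the $c_z$. We call $h$ *$m$-small* if $\deg\tau(h_j)\le-m$ for all $j$. The $m$-small elements form a $\mathbf Q[v^{\pm1}]$-module. We show:

(a) *$c_yc_z$ is $a(z)$-small.*

Replacing $L$ by $2L$, we may assume that all exponents of $v$ which occur for $W$ are even. Put $\theta_j=\tau((c_yc_z)_j)$, so that $\theta_j=\theta_{-j}$. Let $\delta$ be the largest degree of a $\theta_j$; if all $\theta_j$ vanish there is nothing to prove. Let $j_0\ge0$ be the largest index with $\deg\theta_{j_0}=\delta$.

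Adjoin $r$ of odd weight $R=j_0+1$. By 3.1(a),
$$\tau(c_{yrz})=\sum_{j<R}v^{j-R}\theta_j-\sum_{j>R}v^{R-j}\theta_j.$$
The term $j=j_0$ has degree $\delta-1$, and all other terms have smaller degree. By 3.1(d) and P1 for $W^+$, we get $a(z)\le1-\delta$. Since $a(z)$ and $\delta$ are even, $a(z)\le-\delta$. This proves (a).

We show:

(b) *$c_x(c_yc_z)_j$ is $a(z)$-small for all $x,y,z,j$.*

For any $R\ge1$, formula 3.1(a) gives
$$c_x[v^{-R}c_yc_z]=\sum_uh_{x,y,u}\bigl(c_{urz}+[v^{-R}c_uc_z]\bigr)-c_xc_{yrz}.$$
Each term on the right is $a(z)$-small:

- for $c_{urz}$, use P1 and 3.1(d);
- for $[v^{-R}c_uc_z]$, use (a);
- for $c_xc_{yrz}$, use (a) for $W^+$ and 3.1(d).

Now
$$[v^{-R}c_yc_z]=(c_yc_z)_R+\sum_{j>R}(v^{j-R}+v^{R-j})(c_yc_z)_j.$$
Descending induction on $R$ gives (b) for $j\ge1$. By bar invariance it holds for $j\le-1$. The case $j=0$ follows, since $c_xc_yc_z=\sum_uh_{x,y,u}c_uc_z$ is $a(z)$-small by (a).

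**3.4.** We show:

(a) *P4 holds for every $W$.*

Let $m\ge0$ be admissible. By descending induction and the use of $\flat$, it suffices to show that $c_yc_z\in\mathcal H_{\ge m}$ whenever $a(z)=m$.

Fix $j$. Write $(c_yc_z)_j=\xi+\xi'$, where $\xi$ involves only $c_u$ with $a(u)\ge m$, and $\xi'$ involves only $c_u$ with $a(u)<m$. By 3.3(a),(b), $c_x\xi'$ is $m$-small for every $x$. Hence $h=\xi'^\flat\xi'$ is $m$-small.

By P1, $\tau(h_i)$ and $\tau_m(h_i)$ differ by an element of degree $<-m$. So $\deg\tau_m(h_i)\le-m$ for all $i$. By 1.2(c), the image of $h$ in $\bar{\mathcal H}$ has degree $<m$. Thus $\deg\tau_m(h)<0$. By 1.2(b), $\langle\xi',\xi'\rangle=0$. This proves (a).

**3.5.** We show:

(a) *If P4 holds for all weighted Coxeter groups, then so does P1.*

Suppose not. Fix $N$ such that P1 fails for some $W$ with $N(W)\le N$. Among all such $W$ and all $z\in W$ with $\Delta(z)<a(z)$, choose one for which $m=a(z)$ is largest. This is possible because $a(z)\le N$.

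Adjoin $r$ of weight $R=\Delta(z)<m$. Then $N(W^+)\le N$. By 3.1(c) and P4,
$$a^+(r)\ge m>R=\Delta(r).$$
By maximality of $m$, we have $a^+(r)=m$, and $m$ is admissible for $W^+$. By 1.2(c), some product $c_rc_x$ has degree at least $m$. But $\deg(c_rc_x)\le R$, a contradiction. This proves (a).

**Theorem 3.6.** *The following statements are equivalent:*

(i) *in every weighted Coxeter group, two simple reflections in the same two-sided cell have the same weight;*

(ii) *P1 holds for every weighted Coxeter group;*

(iii) *P4 holds for every weighted Coxeter group.*

*If they hold, then every weighted Coxeter group satisfies P7, P8, P12 and P14, and its asymptotic ring $J$ is associative.*

By 3.2(a), (i) implies (ii). By 3.4(a) and 3.5(a), (ii) and (iii) are equivalent. Under (ii) we have $L(s)\le a(s)\le\Delta(s)=L(s)$ for $s\in S$. Under (iii), $a$ is constant on two-sided cells. Together these give (i). The last assertion is 1.3(b).
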